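# Toda and Gelfand–Dickey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gieseker deformed the KdV hierarchy by restricting a limit of the Toda hierarchy to the graph of a formal series $P$. We show that every critical point of order $n-1$ of a Laurent polynomial gives in this way a deformation of the $n$-th Gelfand–Dickey hierarchy, and we determine the invariant graphs. These deformations are nontrivial, and for each $n$ a continuum of them are inequivalent. In Gieseker's case we find $P$ in closed form, identify the deformation with the Volterra hierarchy, and prove that $P$ diverges on every nonconstant periodic analytic function.

## 1. Introduction

The purpose of this paper is to extend Gieseker's deformation of the KdV hierarchy [G2] to all Gelfand–Dickey hierarchies, to compute his deformation explicitly, and to answer his question about its convergence.

We write $\mathbf C\{w\}$ for the polynomial ring in $w,w',w'',\dots$ with its derivation $\partial$, and similarly for several variables. As in [G2], a derivation of $\mathbf C\{w\}[[\epsilon]]$ is *tame* if it is continuous, kills $\epsilon$ and commutes with $\partial$. For $n\ge2$ put
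$$R_0=\mathbf C\{w_2,\dots,w_n\},\qquad \mathcal L=\partial^n+w_2\partial^{n-2}+\dots+w_n .$$
The $n$-th Gelfand–Dickey hierarchy consists of the commuting derivations $K_j$ of $R_0$ defined by $K_j\mathcal L=[(\mathcal L^{j/n})_+,\mathcal L]$; see [Di]. They vanish when $n$ divides $j$, and $n=2$ is KdV. A *deformation* of the hierarchy is a family of commuting tame derivations $\mathbf K_j$ of $R_0[[\epsilon]]$, $n\nmid j$, with $\mathbf K_j\equiv K_j \bmod\epsilon$.

Let $E=\exp(\epsilon\partial)$, and let $\Lambda$ be the shift, so that $\Lambda F=E(F)\Lambda$. The Toda flows are $T_jL=[(L^j)_{<0},L]$, where
$$L=\Lambda+a+\Lambda^{-1}b,\qquad a=-2+\epsilon^2v,\qquad b=1+\epsilon^2w .$$
For example, $T_1a=E^{-1}b-b$ and $T_1b=b(a-Ea)$. For $P\in\mathbf C\{w\}[[\epsilon]]$, let $\mathcal I_P$ be the closed differential ideal generated by $v-P$. The main theorem of [G2], conjectured in [G1], says that some $\mathcal I_P$ is invariant under all the $T_j$, and that combinations of the induced flows deform KdV. The series $P$ is built order by order, and the obstructions are removed using families of hyperelliptic curves. Gieseker expected that there would be many more such deformations, and that $P$ would have some general convergence property.

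The Toda operator is a perturbation of $\lambda(\Lambda)$ with $\lambda=p-2+p^{-1}$. We allow any Laurent polynomial
$$\lambda(p)=p^k+\lambda_{k-1}p^{k-1}+\dots+\lambda_{-m}p^{-m},\qquad k,m\ge1,\quad\lambda_{-m}\ne0 .$$
The perturbations $L$ of $\lambda(\Lambda)$ carry the commuting flows of the bigraded Toda hierarchy (§2.1). Let $p_\alpha$ be the distinct zeros of $\lambda'$ in $\mathbf C^*$, with multiplicities $n_\alpha-1$, and single out one of them, $p_0$. Put
$$R=\mathbf C\{w_{\alpha,i}:2\le i\le n_\alpha\},\qquad \mathcal L_\alpha=\partial^{n_\alpha}+\sum_i w_{\alpha,i}\partial^{n_\alpha-i}.$$
Let $K_{\alpha,j}$ be the $j$-th Gelfand–Dickey flow of $\mathcal L_\alpha$, acting as zero on the other variables.

**Theorem 1.1.** *There is a change of variables, given in §2.3, under which the bigraded Toda flows become tame derivations of $R[[\epsilon]]$ with the following properties.*

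1. *For each $\alpha$ and $j$, some $\mathbf C$-linear combination of the flows equals $\epsilon^j(K_{\alpha,j}+O(\epsilon))$.*
2. *Let $S$ be a set of indices. For $\alpha\in S$, let $P_{\alpha,i}\in R[[\epsilon]]$ involve only variables whose first index is not in $S$. The closed differential ideal generated by the $w_{\alpha,i}-P_{\alpha,i}$ is invariant under all the flows if and only if every $P_{\alpha,i}$ lies in $\mathbf C[[\epsilon]]$.*
3. *If $S=\{\alpha\neq0\}$ and the ideal is invariant, the combinations in (1) induce on the quotient a deformation of the $n_0$-th Gelfand–Dickey hierarchy. Every induced flow is an $\epsilon$-adically convergent $\mathbf C[[\epsilon]]$-linear combination of the deformed flows.*

Every $n$ occurs, for example with $\lambda=(p-1)^n/p$. Gieseker's theorem is the case $\lambda=p-2+p^{-1}$, where we can say more.

**Theorem 1.2.** *Put*
$$u=\exp\big((1+E^{1/2})^{-1}\log(1+\epsilon^2w)\big),\qquad Q=\epsilon^{-2}\big(u+E^{-1/2}u-2\big).$$
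*The following are equivalent: $\mathcal I_P$ is invariant under all the $T_j$; it is invariant under $T_1$; $P=\pm Q+\gamma$ with $\gamma\in\mathbf C[[\epsilon]]$. In the variable $u$, the induced flows span the Volterra hierarchy of step $\epsilon/2$.*

Call two deformations *equivalent* if the convergent $\mathbf C[[\epsilon]]$-linear combinations of one are carried onto those of the other by a Miura transformation. By this we mean a continuous $\mathbf C[[\epsilon]]$-algebra automorphism of $R_0[[\epsilon]]$ that commutes with $\partial$ and is the identity modulo $\epsilon$. A deformation is *trivial* if it is equivalent to $\mathbf K_j=K_j$. Rescale $p$ so that $p_0=1$, and consider the deformation of Theorem 1.1 with all $P_{\alpha,i}=0$.

**Theorem 1.3.** *This deformation is never trivial. If $\lambda$ and $\tilde\lambda$ give equivalent deformations, then the curve $\lambda(q_1)=\lambda(q_2)$ shares a non-diagonal branch at $(1,1)$ with $\tilde\lambda(q_1)=\tilde\lambda(q_2)$ or with $\tilde\lambda(1/q_1)=\tilde\lambda(1/q_2)$. For every $n\ge2$ we obtain a continuum of inequivalent deformations of the $n$-th Gelfand–Dickey hierarchy.*

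Write $Q=\sum Q_j\epsilon^j$. In [G2, §6] Gieseker asks for which periodic analytic functions $g$ the series $\sum Q_j(g)(z)\epsilon^j$ converges on the real line. Only the constants have this property.

**Theorem 1.4.** *Let $g:\mathbf R\to\mathbf C$ be analytic, periodic and nonconstant. Then $\sum Q_j(g)(z)\epsilon^j$ has radius of convergence zero for all but countably many real $z$.*

Exceptional points can occur, and periodicity cannot be dropped (§6.5).

The idea behind Theorem 1.1 is as follows. Near $p_\alpha$ we write $L$ as a polynomial of degree $n_\alpha$ in an operator $M_\alpha$, and we use the coefficients of these polynomials as coordinates. The condition that $L$ be a *constant coefficient* polynomial in some operator is preserved by conjugation, hence by every Lax flow. No obstruction arises.

Without dispersion, it is well known that the critical values of the symbol are Riemann invariants (see [CLR]). Our coordinates are a dispersive version of them. That the two spectral edges of the Toda operator carry two copies of KdV is the subject of [BKP]. A recursion for Gieseker's expansion is given in [LMZ], and our Proposition 3.1.2 uses a leading-term argument like that of their Proposition 5. The analogous graph for Fermi–Pasta–Ulam chains is computed to finite order in [GPR]. It is classical that the square of a Volterra operator is a Toda operator (see [Da]).

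Frenkel [F] constructed a $q$-deformation of each Gelfand–Dickey hierarchy from a different Lax operator, and [MP] obtains these hierarchies as limits of lattices. Other families of integrable deformations come from moduli spaces of curves (see [BR] for the scalar case); we do not compare them with ours. The use of the linearized flows as Miura invariants is taken from [AL]. We do not treat Poisson structures, so the deformations of $W$-algebras anticipated in [G2] are not constructed here.

## 2. Differential Algebra

### 2.1

Give $\epsilon$ and all the $y_i^{(j)}$ degree one, and let $\mathcal A$ be the completion of $\mathbf C\{y_{-m},\dots,y_{k-1}\}[\epsilon]$ by degree. Let $\mathfrak m^d$ be the ideal of series with no terms of degree less than $d$. Put
$$L=\lambda(\Lambda)+\sum_{i=-m}^{k-1}y_i\Lambda^i .$$
This operator has a $k$-th root $X=\Lambda+\cdots$ in $\mathcal A((\Lambda^{-1}))$, and an $m$-th root $Y$ in $\mathcal A((\Lambda))$ beginning with a unit times $\Lambda^{-1}$. The leading coefficient of $Y$ is found by taking logarithms. Each further coefficient of $X$ or $Y$ is found by inverting an operator that acts on every $\mathfrak m^d/\mathfrak m^{d+1}$ as a nonzero constant.

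Let $B$ be a $\mathbf C$-linear combination of the operators $(X^j)_{\ge0}$, $j\ge0$, and $(Y^j)_{<0}$, $j\ge1$. Since $X$ and $Y$ commute with $L$, the commutator $[B,L]$ involves only $\Lambda^{-m},\dots,\Lambda^{k-1}$. So $DL=[B,L]$ defines a tame derivation $D$ of $\mathcal A$. These are the bigraded Toda flows, and they commute with each other [C].

Setting $y=0$ turns $B$ into $\beta(\Lambda)$ for a Laurent polynomial $\beta$. By triangularity, every $\beta\in\mathbf C[p,p^{-1}]$ arises exactly once. We write $B_\beta$ and $D_\beta$ for the corresponding operator and flow.

### 2.2

Let $\mathcal B$ be a differential $\mathbf C[[\epsilon]]$-algebra, complete and separated for a multiplicative filtration by differential ideals $\mathfrak m^d$, with $\epsilon\in\mathfrak m$. We will use $\mathcal A$, and also $\mathbf C\{w\}[[\epsilon]]$ with the $\epsilon$-adic filtration.

Let $\mathcal B[[\eta]]$ be the ring of series $\sum F_j\eta^j$ with the rule $\eta F=F\eta+\epsilon\,\partial F$. Congruences in this ring are coefficientwise. Note that $\eta$ is central in the associated graded ring.

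Fix $n\ge2$ and a series $\zeta\in\mathbf C[[\eta]]$ of order one. For any vector space $V$, each element of $V[[\eta]]$ has a unique expression
$$n\zeta^{n-1}N+\sum_{i=2}^n g_i\zeta^{n-i},\qquad N\in V[[\eta]],\quad g_i\in V. \tag{2.2.1}$$

**Lemma 2.2.2.** *Let $H\in\mathcal B[[\eta]]$ with $H\equiv\zeta^n\bmod\mathfrak m$. There are unique $M\equiv\zeta\bmod\mathfrak m$ and $f_2,\dots,f_n\in\mathfrak m$ with*
$$H=M^n+f_2M^{n-2}+\dots+f_n .$$

*Proof.* Change $M$ by $N$ and $f_i$ by $g_i$, where $N\equiv g_i\equiv0\bmod\mathfrak m^d$ and $d\geq1$. Modulo $\mathfrak m^{d+1}$, the right side changes by (2.2.1). So a solution modulo $\mathfrak m^d$ lifts uniquely to a solution modulo $\mathfrak m^{d+1}$. ∎

**Lemma 2.2.3.** *Suppose that $DH=[B,H]$, where $D$ is tame and $B\in\mathcal B[[\eta]]$. Let $J$ be a closed differential ideal containing $f_i-\gamma_i$ for all $i$, where $\gamma_i\in\mathbf C[[\epsilon]]$. Then $Df_i\in J$ for all $i$.*

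*Proof.* The derivation $\nabla=D-\operatorname{ad}B$ kills $H$. Put $N=\nabla M$ and $g_i=Df_i$. Since $[B,f_i]=[B,f_i-\gamma_i]$, we have $\nabla f_i\equiv g_i\bmod J$.

Suppose that $N$ and the $g_i$ vanish modulo $J+\mathfrak m^d$, as they do for $d=0$. Then $0=\nabla H$ is congruent to (2.2.1) modulo $J+\mathfrak m^{d+1}$. By uniqueness, $N$ and the $g_i$ vanish modulo $J+\mathfrak m^{d+1}$. Hence $g_i\in\bigcap_d(J+\mathfrak m^d)=J$. ∎

### 2.3

For each $\alpha$, the substitution $\Lambda\mapsto p_\alpha e^\eta$ is a homomorphism from $\mathcal A[\Lambda,\Lambda^{-1}]$ to $\mathcal A[[\eta]]$. We denote it by a subscript $\alpha$. Choose $\zeta_\alpha=\kappa_\alpha\eta+\cdots$ with $\lambda(p_\alpha e^\eta)-\lambda(p_\alpha)=\zeta_\alpha^{n_\alpha}$. Lemma 2.2.2 gives
$$L_\alpha-\lambda(p_\alpha)=M_\alpha^{n_\alpha}+\sum_{i=2}^{n_\alpha}f_{\alpha,i}M_\alpha^{n_\alpha-i}.$$

**Lemma 2.3.1.** *$\mathcal A$ is the completed differential polynomial ring over $\mathbf C[\epsilon]$ on the $f_{\alpha,i}$. These generate the same closed differential ideal as the $y_i$, and $M_\alpha\equiv\zeta_\alpha$ modulo this ideal.*

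*Proof.* Modulo $\mathfrak m^2$ and $\eta^{n_\alpha-1}$ we have
$$\sum_iy_i(p_\alpha e^\eta)^i\equiv\sum_if_{\alpha,i}\,\zeta_\alpha^{n_\alpha-i}. \tag{2.3.2}$$
So the linear parts of the $f_{\alpha,i}$ record the class of $\sum y_ip^i$ modulo $(p-p_\alpha)^{n_\alpha-1}$. The polynomial $p^{m+1}\lambda'$ has degree $k+m$ and a nonzero constant term, so $\sum(n_\alpha-1)=k+m$. By Hermite interpolation, the linear parts form a basis of the span of the $y_i$. This proves the first assertion.

At $y=0$, uniqueness in Lemma 2.2.2 gives $f_{\alpha,i}=0$ and $M_\alpha=\zeta_\alpha$. So one ideal contains the other, and both have quotient $\mathbf C[[\epsilon]]$. ∎

The change of variables in Theorem 1.1 is the homomorphism
$$\iota:\mathcal A\to R[[\epsilon]],\qquad \iota(f_{\alpha,i})=(\kappa_\alpha\epsilon)^iw_{\alpha,i}.$$
Each $D_\beta$ induces a tame derivation of $R((\epsilon))$ by the formula $D_\beta w_{\alpha,i}=(\kappa_\alpha\epsilon)^{-i}\iota(D_\beta f_{\alpha,i})$. These derivations commute.

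Extend $\iota$ to a homomorphism $\mathcal A[[\eta]]\to R[\partial][[\epsilon]]$ by $\eta\mapsto\epsilon\partial$. By Lemma 2.3.1, $\iota(M_\alpha)=\kappa_\alpha\epsilon\partial+O(\epsilon^2)$. Therefore
$$\mathbf L_\alpha:=(\kappa_\alpha\epsilon)^{-n_\alpha}\,\iota\big(L_\alpha-\lambda(p_\alpha)\big)=\mathcal L_\alpha+O(\epsilon),\qquad D_\beta\mathbf L_\alpha=[\iota(B_{\beta,\alpha}),\mathbf L_\alpha]. \tag{2.3.3}$$

## 3. Constructing Deformations

### 3.1

The following fact is standard.

**Lemma 3.1.1.** *If $C\in R[\partial]$ and $[C,\mathcal L_\alpha]$ has order at most $n_\alpha-2$, then $C$ is a $\mathbf C$-linear combination of the $(\mathcal L_\alpha^{j/n_\alpha})_+$, $j\ge0$.*

*Proof.* If $C=c\partial^j+\cdots$, the coefficient of $\partial^{j+n_\alpha-1}$ in the commutator is $-n_\alpha\partial c$. So $c\in\mathbf C$. Subtract $c(\mathcal L_\alpha^{j/n_\alpha})_+$ and use induction on $j$. ∎

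**Proposition 3.1.2.** *Let $\beta\neq0$, and let $j$ be the least order of vanishing of $\beta$ at the points $p_\alpha$. Write $\beta(p_\alpha e^\eta)=b_\alpha\eta^j+O(\eta^{j+1})$. Then*
$$\iota(B_{\beta,\alpha})=\epsilon^j\big(b_\alpha(\mathcal L_\alpha^{j/n_\alpha})_++O(\epsilon)\big),\qquad D_\beta=\epsilon^j\Big(\sum_\alpha b_\alpha K_{\alpha,j}+O(\epsilon)\Big).$$
*In particular, $D_\beta$ preserves $R[[\epsilon]]$.*

*Proof.* Let $\epsilon^s$ be the largest power of $\epsilon$ dividing all the $\iota(B_{\beta,\alpha})$, and let $C_\alpha$ be their coefficients of $\epsilon^s$. Setting $w=0$ turns $\iota(B_{\beta,\alpha})$ into $\beta(p_\alpha e^{\epsilon\partial})$, so $s\le j$.

Suppose that $D_\beta=\epsilon^t(D+O(\epsilon))$ with $D\ne0$. By (2.3.3), $D_\beta\mathbf L_\alpha=\epsilon^t(D\mathcal L_\alpha+O(\epsilon))$, and $D\mathcal L_\alpha\neq0$ for some $\alpha$. Hence $t\ge s$. So in every case we can write $D_\beta=\epsilon^s(D'+O(\epsilon))$, and then $D'\mathcal L_\alpha=[C_\alpha,\mathcal L_\alpha]$.

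The left side has order at most $n_\alpha-2$. By Lemma 3.1.1, $C_\alpha=\sum_lc_{\alpha,l}(\mathcal L_\alpha^{l/n_\alpha})_+$ with constants $c_{\alpha,l}$. Setting $w=0$ shows that $\sum_lc_{\alpha,l}\partial^l$ is the coefficient of $\epsilon^s$ in $\beta(p_\alpha e^{\epsilon\partial})$. Some $C_\alpha$ is nonzero, so $s=j$ and $C_\alpha=b_\alpha(\mathcal L_\alpha^{j/n_\alpha})_+$. ∎

### 3.2

*Proof of Theorem 1.1.* For (1), apply Proposition 3.1.2 to a suitable constant multiple $\beta_{\alpha,j}$ of
$$(p-p_\alpha)^j\prod_{\alpha'\ne\alpha}(p-p_{\alpha'})^{j+1}.$$

For (2), let $\pi_P$ be the substitution $w_{\alpha,i}\mapsto P_{\alpha,i}$, $\alpha\in S$. The ideal in question is $\ker\pi_P$. Suppose first that $P=\gamma$ has entries in $\mathbf C[[\epsilon]]$. Apply Lemma 2.2.3 with $J=\ker(\pi_\gamma\iota)$, for each $\alpha\in S$. This gives $\pi_\gamma(D_\beta w_{\alpha,i})=0$, so $\ker\pi_\gamma$ is invariant.

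Conversely, suppose that $\ker\pi_P$ is invariant. Let $\gamma$ be the value of $P$ at $w=0$, and suppose that $P-\gamma=\epsilon^s\Delta$ with $\Delta\not\equiv0\bmod\epsilon$. Put
$$D=\epsilon^{-1}\sum_{\alpha\notin S}D_{\beta_{\alpha,1}}.$$
Modulo $\epsilon$, this derivation acts as $\partial$ on the variables with $\alpha\notin S$ and as zero on the others.

For $\alpha\in S$, the first part of the proof shows that $Dw_{\alpha,i}\in\epsilon\ker\pi_\gamma$. Since $\pi_P\equiv\pi_\gamma\bmod\epsilon^s$, we get $\pi_P(Dw_{\alpha,i})=O(\epsilon^{s+1})$. On the other hand,
$$\pi_P(DP_{\alpha,i})=\epsilon^s\big(\partial\Delta_{\alpha,i}+O(\epsilon)\big).$$
Invariance says that these two expressions are equal, so $\partial\Delta\equiv0\bmod\epsilon$. As $\Delta$ vanishes at $w=0$, this forces $\Delta\equiv0\bmod\epsilon$, a contradiction.

For (3), put $n=n_0$ and identify the quotient with $R_0[[\epsilon]]$. Let $\mathbf L$ be the image of $\mathbf L_0$. For $n\nmid j$, let $\mathbf K_j$ and $\mathbf B_j$ be the images of $\epsilon^{-j}D_\beta$ and $\epsilon^{-j}\iota(B_{\beta,0})$, where $\beta=\beta_{0,j}$. The $\mathbf K_j$ commute and reduce to the $K_j$. For $n\mid j$, put $\mathbf K_j=0$ and $\mathbf B_j=\mathbf L^{j/n}$.

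Let $\mathcal H$ be the set of tame derivations $D$ of $R_0[[\epsilon]]$ such that
$$D\mathbf L=[B,\mathbf L]\quad\text{for some }B\in R_0[\partial][[\epsilon]]. \tag{3.2.1}$$
It contains every induced flow and every convergent combination of the $\mathbf K_j$. If (3.2.1) holds, Lemma 3.1.1 gives constants $c_j$ with $B\equiv\sum c_j\mathbf B_j\bmod\epsilon$. Hence $D\equiv\sum c_j\mathbf K_j\bmod\epsilon$. Subtracting, dividing by $\epsilon$ and repeating shows that $\mathcal H$ consists exactly of the convergent combinations. ∎

## 4. Explicit Form of the Toda Reduction

### 4.1

Let $\lambda=p-2+p^{-1}$. Then $X=Y=L$, so the $D_\beta$ are the linear combinations of the $T_j$. The critical points are $p_0=1$ and $p_1=-1$, and we take $\zeta_0=2\sinh(\eta/2)$ and $\zeta_1=2i\sinh(\eta/2)$.

Gieseker's variables are given by $\iota(y_0)=\epsilon^2v$ and $\iota(y_{-1})=\epsilon^2E^{-1}w$. From (2.3.2),
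$$w_{0,2}=v+w+O(\epsilon),\qquad w_{1,2}=w-v+O(\epsilon).$$
Thus $R[[\epsilon]]=\mathbf C\{v,w\}[[\epsilon]]$.

### 4.2

*Proof of Theorem 1.2.* The definition of $u$ says that $u\,E^{1/2}u=b$. Hence the operators $V_\pm=\Lambda^{1/2}\pm\Lambda^{-1/2}u$ satisfy
$$V_\pm^2=\Lambda\pm(u+E^{-1/2}u)+\Lambda^{-1}b .$$
Let $\pi$ be the substitution $v\mapsto Q+\gamma$. Then $\pi(L)+4=V_+^2+\epsilon^2\gamma$.

Under $\Lambda^{1/2}\mapsto ie^{\eta/2}$, the operator $V_+$ becomes congruent to $\zeta_1$ modulo $\epsilon$. Uniqueness in Lemma 2.2.2 gives $\pi\iota(f_{1,2})=\epsilon^2\gamma$, that is, $\pi(w_{1,2})=-\gamma$. Also $\pi(w_{0,2})=2w+\gamma+O(\epsilon)$, so $\pi$ maps $\mathbf C\{w_{0,2}\}[[\epsilon]]$ isomorphically onto $\mathbf C\{w\}[[\epsilon]]$. It follows that $\mathcal I_{Q+\gamma}=\ker\pi$ is generated by $w_{1,2}+\gamma$. By Theorem 1.1 it is invariant under all the $T_j$.

For $P=-Q+\gamma$ we have $\pi(L)=V_-^2+\epsilon^2\gamma$, and the same argument applies at $p_0$.

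The Volterra flows are $\dot V=[(V^{2j})_{<0},V]$, with $V=V_\pm$. They imply the equations $\dot L=[(V^{2j})_{<0},L]$, which span the same space as the induced Toda flows. Since $b$ determines $u$, the two hierarchies coincide. For $P=Q$, the first flow is
$$T_1u=u\,(E^{-1/2}u-E^{1/2}u).$$

It remains to show that invariance under $T_1$ forces $P=\pm Q+\gamma$. Put $P_*=\sum_j(\partial P/\partial w^{(j)})\,\partial^j$. The invariance condition is
$$\frac{E^{-1}-1}{\epsilon}\,w=P_*\Big((1+\epsilon^2w)\,\frac{1-E}{\epsilon}\,P\Big). \tag{4.2.1}$$
Modulo $\epsilon$ it reads $w'=P_{0*}(\partial P_0)$, where $P_0$ is the leading coefficient of $P$. If $P_0$ had order $s\ge1$, the right side would contain $(\partial P_0/\partial w^{(s)})^2w^{(2s+1)}$. So $P_0$ is a polynomial in $w$ with $(dP_0/dw)^2=1$, and $P_0=\pm w+\text{const}$.

Equation (4.2.1) is unchanged by adding an element of $\mathbf C[[\epsilon]]$ to $P$, so we may assume that $P$ vanishes at $w=0$. Suppose that $P\mp Q=\epsilon^s\Delta+O(\epsilon^{s+1})$, with $s\geq1$ and $0\neq\Delta\in\mathbf C\{w\}$. Subtract the equations for $P$ and $\pm Q$. The coefficient of $\epsilon^s$ gives $\Delta_*(w')+\partial\Delta=0$, that is, $2\partial\Delta=0$. Since $\Delta$ vanishes at $w=0$, this is a contradiction. ∎

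*Remark.* Expanding the formula gives
$$Q=E^{-1/2}\Big(w-\frac{\epsilon^2}{4}w^2+\epsilon^4\Big(\frac{w'^2}{64}+\frac{w^3}{8}\Big)+O(\epsilon^6)\Big).$$
Estimating each monomial by $|w^{(j)}|\le j!$ bounds $Q_2,Q_3,Q_4$ by $1/2$, $3/8$ and $23/64$. These agree with the first entries $.500$, $.375$, $.359$ of the table in [G2, §6].

## 5. Inequivalent Deformations

### 5.1

Let $p_0=1$ and $n=n_0$, and let $\mathbf L$ and $\mathcal H$ be as in §3.2, with all $P_{\alpha,i}=0$. This subsection also applies to the trivial deformation, for which $\mathbf L=\mathcal L$.

Let $D$ and $B$ satisfy (3.2.1). Evaluate at the constant functions $w_i=c_i$. Then $\mathbf L$ and $B$ become $F(\partial)$ and $G(\partial)$, with $F,G\in\mathbf C[c,z][[\epsilon]]$. These commute, so the $Dw_i$ vanish on constants.

Now linearize at $c$ in the direction $\delta w_l=e^{\xi x}$, and write
$$\delta\mathbf L=e^{\xi x}F_l(\partial),\qquad\delta B=e^{\xi x}G_l(\partial),\qquad\delta(Dw_i)=\omega_{il}(\xi,c)\,e^{\xi x}.$$
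We have $F_l\equiv z^{n-l}\bmod\epsilon$. At $\xi=0$ we have $\omega=0$, $F_l=\partial_lF$ and $G_l=\partial_lG$, where $\partial_l=\partial/\partial c_l$. The linearization of (3.2.1) is
$$\sum_iF_i\,\omega_{il}=\big(G(z+\xi)-G(z)\big)F_l-\big(F(z+\xi)-F(z)\big)G_l . \tag{5.1.1}$$
Let $\dot\omega$ be the coefficient of $\xi$ in $\omega$, and let a prime denote $\partial/\partial z$. The terms linear in $\xi$ give
$$\sum_i\partial_iF\,\dot\omega_{il}=G'\,\partial_lF-F'\,\partial_lG. \tag{5.1.2}$$

We work in the domain $\mathcal K=\mathbf C[c]((\xi^{-1}))[[\epsilon]]$. Let $\varpi\ne1$ be an $n$-th root of unity. By Hensel's lemma, $F(z+\xi)=F(z)$ has a simple root $z_2\in\mathcal K$ whose leading term modulo $\epsilon$ is $\xi/(\varpi-1)$. Put $z_1=z_2+\xi$.

By (5.1.1), the row $(F_i(z_2))_i$ is a left eigenvector of $\omega$ with eigenvalue
$$\Omega=G(z_1)-G(z_2).$$
Modulo $\epsilon$, the $n-1$ rows obtained by varying $\varpi$ form a Vandermonde matrix. So the $\Omega$ are all the eigenvalues of $\omega$. Finally put
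$$\Theta_l=\frac{\partial_lF}{F'}(z_1)-\frac{\partial_lF}{F'}(z_2).$$
This depends on $\varpi$ but not on $D$.

**Lemma 5.1.3.** *If $\dot\omega$ vanishes at a point $c\in\epsilon\mathbf C[[\epsilon]]^{n-1}$, then $\partial_l\Omega=\Theta_l\,\partial_\xi\Omega$ at that point.*

*Proof.* Let $W=\partial_l-\Theta_l\partial_\xi$, and put $t_a=Wz_a+(\partial_lF/F')(z_a)$ for $a=1,2$. Since $z_1-z_2=\xi$, we have $t_1=t_2$. Applying $W$ to $F(z_1)=F(z_2)$ gives $F'(z_1)t_1=F'(z_2)t_2$. The root is simple, so $t_1=t_2=0$.

Therefore $W\Omega$ is the difference of the values of $\partial_lG-G'\partial_lF/F'$ at $z_1$ and $z_2$. By (5.1.2), this expression vanishes at $c$. ∎

### 5.2

For constant coefficients, the normal form of §2.3 is a commutative identity that does not involve $\epsilon$. Hence
$$F=(\kappa_0\epsilon)^{-n}\big(\lambda_f(e^{\epsilon z})-\lambda(1)\big),\qquad f_i=(\kappa_0\epsilon)^ic_i,$$
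where the coefficients of the Laurent polynomial $\lambda_f$ are power series in $f$ alone. Give $z$ and $\xi$ weight $1$, give $c_i$ weight $i$, and give $\epsilon$ weight $-1$. Then $F$ is homogeneous of weight $n$, and $\Theta_l$ is homogeneous of weight $1-l$.

**Lemma 5.2.1.** *At $c=0$, put $q_a=e^{\epsilon z_a}$ and $\theta=\epsilon\xi$. Then $(q_1,q_2)$ parametrizes a non-diagonal branch of $\lambda(q_1)=\lambda(q_2)$, with $q_1/q_2=e^\theta$, and*
$$\Theta_2=\frac\epsilon n\,\nu(\theta),\qquad\nu=\frac1{q_1-1}-\frac1{q_2-1}.$$

*Proof.* By (2.3.2), the value of $\partial\lambda_f/\partial f_2$ at $f=0$ is determined by three conditions. It is a combination of $p^{-m},\dots,p^{k-1}$. It vanishes to order at least $n_\alpha-1$ at $p_\alpha$ for $\alpha\ne0$. At $p_0$ it equals $\zeta_0^{n-2}+O(\zeta_0^{n-1})$.

The function $p\lambda'(p)/(n\kappa_0^2(p-1))$ satisfies these conditions. Hence $\partial_2F/F'=\epsilon/(n(e^{\epsilon z}-1))$ at $c=0$. ∎

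### 5.3

*Proof of Theorem 1.3.* Suppose that $\mathcal H$ is equivalent to $\tilde{\mathcal H}$, which is either trivial or comes from $\tilde\lambda$. Take $D=\mathbf K_{n+1}$. Then $D\Psi=\Psi\tilde D$ for some Miura transformation $\Psi$ and some $\tilde D\in\tilde{\mathcal H}$.

At $c=0$, the series $F$ is divisible by $z^n$, and $G=z^{n+1}+O(\epsilon)$ is divisible by $z^{n+1}$. So the right side of (5.1.2) is divisible by $z^{n-1}$. The $\partial_iF$ form a basis modulo $z^{n-1}$, and hence $\dot\omega=0$ at $c=0$. At the same point $\Omega=(\varpi-1)^{-n}\xi^{n+1}+O(\epsilon)$, so $\partial_\xi\Omega\ne0$.

Let $\mu_i(c)\equiv c_i\bmod\epsilon$ be the value of $\Psi(w_i)$ on constants. Linearizing $D\Psi=\Psi\tilde D$ shows that $\omega(\xi,c)$ and $\tilde\omega(\xi,\mu(c))$ are conjugate over $\mathbf C[\xi,c][[\epsilon]]$. Thus $\dot{\tilde\omega}$ vanishes at $\mu(0)$, and $\Omega(\xi,c)=\tilde\Omega(\xi,\mu(c))$ for a suitable choice of root $\tilde\varpi$. Lemma 5.1.3 and the chain rule give
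$$\Theta_2(\xi,0)=\sum_{l=2}^n\partial_2\mu_l(0)\,\tilde\Theta_l(\xi,\mu(0)).$$
Substituting power series in $\epsilon$ for the $c_i$ lowers the weight of every term that involves them. Taking the parts of weight $-1$, we obtain
$$\Theta_2(\xi,0)=\tilde\Theta_2(\xi,0).$$

If $\tilde{\mathcal H}$ is trivial, then $\tilde\Theta_2(\xi,0)=(1/z_1-1/z_2)/n$ is a nonzero constant multiple of $1/\xi$. So $\nu$ is a nonzero constant multiple of $1/\theta$. But $\lambda(e^\theta q_2)=\lambda(q_2)$ shows that $\nu$ is algebraic over $\mathbf C(e^\theta)$, and $1/\theta$ is not. Hence $\mathcal H$ is not trivial.

If $\tilde{\mathcal H}$ comes from $\tilde\lambda$, then $\nu=\tilde\nu$. Writing $q_1=se^{\theta/2}$ and $q_2=se^{-\theta/2}$, we find
$$\nu=\frac{2\sinh(\theta/2)}{2\cosh(\theta/2)-s-s^{-1}} .$$
So $\tilde s=s^{\pm1}$, and $(\tilde q_1,\tilde q_2)$ is either $(q_1,q_2)$ or $(1/q_2,1/q_1)$. This proves the second assertion.

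For the last assertion, write $\zeta_0=\kappa_0(\eta+\chi\eta^2+\cdots)$. In the coordinates $\eta_a=\log q_a$, the non-diagonal branches are
$$\eta_1=\varpi\eta_2+\chi\varpi(1-\varpi)\eta_2^2+\cdots .$$
Any one of them determines $\chi$, and inversion changes the sign of $\chi$. So $\chi^2$ is an invariant of the deformation. For $\lambda=(p-1)^n(p-t)/p$ with $t\ne0,1$, we have
$$\chi=\frac12+\frac{t}{n(1-t)},$$
and $\chi^2$ takes a continuum of values. ∎

## 6. Convergence

### 6.1

Let $g$ be analytic and periodic on $\mathbf R$. After rescaling $x$, $\epsilon$ and $g$, we may assume that its period is $1$. Put
$$b(x,\epsilon)=1+\epsilon^2g(x),\qquad\ell=\log b,\qquad\hat\varphi=(1+E^{1/2})^{-1}\ell=\sum_j\varphi_j(x)\epsilon^j .$$

**Lemma 6.1.1.** *The series $Q(g)(z)$ has positive radius of convergence if and only if $\hat\varphi(z)$ does.*

*Proof.* We have $u=e^{\hat\varphi}$ and $u\,E^{-1/2}u=e^{\ell^-}$, where $\ell^-=\ell(z-\epsilon/2,\epsilon)$ is convergent. Hence
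$$2+\epsilon^2Q(g)(z)=2e^{\ell^-/2}\cosh\psi,\qquad\psi=\hat\varphi(z)-\ell^-/2 .$$
The series $\psi$ has no constant term, and $\cosh\psi=1+2\sinh^2(\psi/2)$. A formal power series converges whenever its square does, and the lemma follows. ∎

Choose $\delta>0$ and $0<\rho\le1/2$ so that $g$ is holomorphic near the strip $|\operatorname{Im}x|\le2\delta$ and $\rho^2|g|\le1/2$ there. For $|\epsilon|\le\rho$ we have
$$\ell=\sum_{l\in\mathbf Z}\ell_l(\epsilon)e^{2\pi ilx},\qquad|\ell_l(\epsilon)|\le d_l:=e^{-4\pi\delta|l|}.$$
For nonreal $\epsilon$, define
$$\varphi(x,\epsilon)=\sum_lt_l(\epsilon)e^{2\pi ilx},\qquad t_l(\epsilon)=\frac{\ell_l(\epsilon)}{1+e^{\pi il\epsilon}} .$$
Below, $C$ and $c$ denote positive constants that may change from line to line. For $l\ne0$, the denominator has modulus at least $|1-e^{-\pi l\operatorname{Im}\epsilon}|\ge c|\operatorname{Im}\epsilon|$. So for all $l$,
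$$|t_l(\epsilon)|\le Cd_l/|\operatorname{Im}\epsilon| . \tag{6.1.2}$$
Thus the series converges, and $\varphi(x,\epsilon)+\varphi(x+\epsilon/2,\epsilon)=\ell(x,\epsilon)$.

**Lemma 6.1.3.** *For real $x$, nonreal $\epsilon$ with $|\epsilon|\le\rho$, and $N\ge1$,*
$$\Big|\varphi(x,\epsilon)-\sum_{j<N}\varphi_j(x)\epsilon^j\Big|\le\frac{(CN|\epsilon|)^N}{|\operatorname{Im}\epsilon|}.$$

*Proof.* The function $t_l$ is holomorphic and bounded by $Cd_l$ for $|\epsilon|\le\rho_l:=\rho/(1+|l|)$. So its $j$-th Taylor coefficient $t_{l,j}$ is at most $Cd_l\rho_l^{-j}$, and $\varphi_j=\sum_lt_{l,j}e^{2\pi ilx}$.

The remainder of $t_l$ after $N$ terms is at most $Cd_l(2|\epsilon|/\rho_l)^N/|\operatorname{Im}\epsilon|$. For $|\epsilon|\le\rho_l/2$, this follows by summing the tail. For $|\epsilon|>\rho_l/2$, estimate the partial sum directly and use (6.1.2). Now sum over $l$, using $\sum_l d_l(1+|l|)^N\le(CN)^N$. ∎

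### 6.2

**Lemma 6.2.1.** *Suppose that $\hat\varphi(z)$ has positive radius of convergence for uncountably many real $z$. Then $\varphi$ extends holomorphically to $\{|\operatorname{Im}x|<2\delta\}\times\{|\epsilon|<r\}$ for some $r>0$.*

*Proof.* There are $r_1\in(0,\rho)$ and an infinite set $Z\subset[0,1)$ on which the radius exceeds $r_1$. Fix $z\in Z$, and let $h(\epsilon)$ be the sum of $\hat\varphi(z)$.

We first show that $h=\varphi(z,\cdot)$, by the argument of Watson and Nevanlinna. On a small disc $|\epsilon-is|<s$ we have $\operatorname{Im}\epsilon\ge|\epsilon|^2/(2s)$. Lemma 6.1.3, with $N$ about $c/|\epsilon|$, gives
$$\varphi(z,\epsilon)-h(\epsilon)=O(e^{-c/|\epsilon|})$$
on this disc. As a function of $1/\epsilon$, the difference is holomorphic in a half-plane and decays exponentially. By the Phragmén–Lindelöf principle it vanishes. So $\varphi(z,\epsilon)=h(\epsilon)$ whenever $|\epsilon|\le r_1$ and $\operatorname{Im}\epsilon>0$.

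Now let $\epsilon_0$ be real with $|\epsilon_0|\le r_1$. By (6.1.2) and dominated convergence,
$$0=\lim_{t\downarrow0}t\,\varphi(z,\epsilon_0+it)=\sum_{l:\ l\epsilon_0\text{ an odd integer}}\frac{\ell_l(\epsilon_0)}{\pi l}\,e^{2\pi ilz}.$$
The right side is analytic and periodic in $z$, and it vanishes on $Z$. So all its coefficients vanish. The zeros of $1+e^{\pi il\epsilon}$ are simple, and hence every $t_l$ is holomorphic for $|\epsilon|\le r_1$.

On the circle $|\epsilon|=r_1$ we have $|\epsilon^2-r_1^2|=2r_1|\operatorname{Im}\epsilon|$. By (6.1.2) and the maximum principle, $|(\epsilon^2-r_1^2)t_l|\le Cd_l$ on the whole disc. So the series for $\varphi$ converges locally uniformly on the required domain. ∎

### 6.3

We use the extension theorem of E. E. Levi ([L]; see [S, Ch. 1]). *Let $\Delta$ be the unit disc. A function meromorphic near $(\{0\}\times\bar\Delta)\cup(\bar\Delta\times\partial\Delta)$ extends meromorphically to a neighborhood of $\bar\Delta\times\bar\Delta$.*

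**Lemma 6.3.1.** *Under the hypothesis of Lemma 6.2.1, and after decreasing $r$, the function $g$ extends meromorphically to $\mathbf C$, and $u=e^\varphi$ extends meromorphically to $\mathbf C\times\{|\epsilon|<r\}$.*

*Proof.* Put $U(x,\epsilon)=u(x+\epsilon/4,\epsilon)$. Decrease $r$ so that $r<\delta$ and $\log U$ is holomorphic near $\{|\operatorname{Im}x|\le\delta\}\times\{|\epsilon|\le r\}$. We have
$$U(x-\epsilon/4,\epsilon)\,U(x+\epsilon/4,\epsilon)=1+\epsilon^2g(x). \tag{6.3.2}$$
Let $\sigma\in[\delta,\infty]$ be maximal such that $g$ is meromorphic on $-\delta<\operatorname{Im}x<\sigma$. Define
$$\sigma(\epsilon)=\begin{cases}\sigma+|\operatorname{Im}\epsilon|/4,&\epsilon\notin\mathbf R,\\ \delta,&\epsilon\in\mathbf R.\end{cases}$$
This function is lower semicontinuous. For nonreal $\epsilon$, equation (6.3.2) expresses $U$ at the higher of the two points in terms of $g$ and of $U$ at the lower one. Repeating this, we extend $U$ meromorphically in both variables to $-\delta<\operatorname{Im}x<\sigma(\epsilon)$.

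Split the Fourier series of $\log U$ into its negative and nonnegative frequencies, and factor $U=U_-U_+$ accordingly. Then $U_+$ is holomorphic and nonzero for $\operatorname{Im}x>-\delta$. The factor $U_-$ is a function of $y=e^{-2\pi ix}$ and $\epsilon$. It is holomorphic for $|y|<e^{2\pi\delta}$ and meromorphic for $|y|<e^{2\pi\sigma(\epsilon)}$.

Let $H$ be any polynomial with $\operatorname{Re}H(\epsilon)<\sigma(\epsilon)$ on $|\epsilon|=r$. Apply Levi's theorem to $U_-(ye^{2\pi H(\epsilon)},\epsilon)$. It shows that $U$ is meromorphic for $|\epsilon|<r$ and $-\delta<\operatorname{Im}x<\operatorname{Re}H(\epsilon)$. By lower semicontinuity, the supremum of these functions $\operatorname{Re}H$ is the Poisson integral of $\sigma(\epsilon)$.

If $\sigma$ were finite, this integral would equal $\sigma+r/(2\pi)$ at $\epsilon=0$. Then (6.3.2), for one small $\epsilon\ne0$, would continue $g$ meromorphically to a strip higher than $\sigma$. So $\sigma=\infty$, and $U$ is meromorphic for $\operatorname{Im}x>-\delta$ and $|\epsilon|<r$. Replacing $x$ by $-x$ handles the lower half-plane. ∎

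### 6.4

*Proof of Theorem 1.4.* Suppose that the series converges at uncountably many points. By the preceding lemmas, $u$ and $b$ are meromorphic on $(\mathbf C/\mathbf Z)\times\{|\epsilon|<r\}$, and
$$u\cdot(u\circ\tau)=b,\qquad\text{where }\tau(x,\epsilon)=(x+\epsilon/2,\epsilon).$$

Let $\Gamma$ be an irreducible component of the divisor of $b$ that contains a point with $\epsilon$ real. We claim that *$\tau^j\Gamma$ is also a component of this divisor for some $j\ne0$.*

Suppose not. Then the curves $\tau^j\Gamma$ are distinct. The orders $m_j$ of $u$ along them satisfy $m_0+m_1\ne0$, and $m_j+m_{j+1}=0$ for $j\ne0$. So infinitely many $m_j$ are nonzero. But all these curves meet one compact circle, on which $\epsilon$ and $\operatorname{Im}x$ are constant. This contradicts the local finiteness of the divisor of $u$, and proves the claim.

Suppose that $g$ has a pole $x_0$, and take $\Gamma=\{x=x_0\}$. The curve $\tau^j\Gamma$ is not of the form $\{x=\text{const}\}$, so it consists of zeros of $b$. Thus $1+\epsilon^2g(x_0+j\epsilon/2)=0$ identically, which says that $g=-j^2/(4(x-x_0)^2)$. This function is not periodic. Hence $g$ is entire.

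Since $g$ is nonconstant, Picard's theorem gives $x_0$ and $\epsilon_0\in(0,r)$ with $g(x_0)=-\epsilon_0^{-2}$. Near $(x_0,\epsilon_0)$, the zero set of $b$ is the graph $\epsilon=e(x)$ of a branch $e$ of $(-g)^{-1/2}$. The claim gives $j\ne0$ such that
$$g(\Phi(x))=g(x),\qquad\Phi(x)=x+je(x)/2 .$$
This identity persists under continuation along all paths that avoid the zeros of $g$.

Suppose that $g(x_1)=0$, and put $x=x_1+t^2$. Then $\Phi$ has a pole at $t=0$, so it maps a small punctured disc onto a set containing a neighborhood of infinity. Hence $g$ is bounded, which contradicts Liouville's theorem.

So $g$ has no zeros. Then $e$ is entire, nonconstant and nowhere zero, and $e\circ\Phi=\pm e$. If the sign is minus, then $\Phi\circ\Phi$ is the identity. So $\Phi$ and $e$ are affine, which is impossible for a nonconstant function without zeros.

If the sign is plus, iteration gives $g(x+Nje(x)/2)=g(x)$ for all $N\ge1$. By Picard's theorem we can choose $x$ with $e(x)$ real and irrational. By periodicity, $g$ is then constant on a dense subset of a horizontal line. This contradiction completes the proof. ∎

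### 6.5

The exceptional set in Theorem 1.4 need not be empty. The operator $(1+E^{1/2})^{-1}-\frac12$ is odd in $\partial$. So if $g$ is even about $z$, then $\hat\varphi(z)=\ell(z,\epsilon)/2$, and the series converges at $z$. We do not know whether these centers of symmetry are the only exceptions.

Periodicity is also needed. For $g=-1/x^2$ we have
$$u=\frac{(x-\epsilon)(x+\epsilon/2)}{x(x-\epsilon/2)},$$
so the series converges at every $x\ne0$. A complex translate of this $g$ is analytic and bounded on $\mathbf R$.

Finally, Theorem 1.4 applied to $g=\frac12\cos x$ shows that the bounds tabulated in [G2, §6] grow faster than any exponential. There is no conflict with the convergent examples that Gieseker obtains from algebraic curves, since those functions depend on $\epsilon$. What survives of convergence is Lemma 6.1.3: for nonreal $\epsilon$, the series for $\log u$ is the asymptotic expansion, with factorial bounds, of an exact solution.
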